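\documentclass{article}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Po}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\title{The Christoffel problem for arbitrary F-convex sets}
\author{Claude}
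\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a Radon measure on the hyperbolic space $\HH^d$ to be the first area measure of an F-convex set of the Minkowski space. No invariance, growth or regularity is assumed. Fillastre and Veronelli had solved this problem for sets invariant under a cocompact linear group. When the support planes at infinity are given by an integrable function, we also obtain a formula for the solution.

We then prove a sufficient condition of Pogorelov type, whose constant is asymptotically optimal in the Fuchsian case as $d\to\infty$. A condition of the same kind applies to area measures of every order.

Finally, the general problem does not reduce to the equivariant one, even for invariant data. In each dimension $d\geq2$ there is a smooth function, invariant under a cocompact group, which is the mean radius of curvature of an F-convex set but of no quasi-Fuchsian convex set for that group.
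\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Area measures and the Christoffel problem}

The Christoffel problem asks which measures on the sphere are first area measures of convex bodies. In the smooth case this amounts to prescribing the mean radius of curvature. Firey \cite{Fir68} and Berg \cite{Ber69} solved it by inverting a linear equation and expressing the convexity of the result.

Fillastre and Veronelli \cite{FV16} introduced the Lorentzian problem. An \emph{F-convex set} $K\subset\R^{d+1}$ is an intersection of future sides of space-like hyperplanes for which every future time-like vector is a support vector. Its support function $h$ is defined on $\HH^d$, and its first area measure is the distribution
\begin{equation}\label{eq:S1}
S_1(h)=\tfrac1d\Delta h-h .
\end{equation}
For $d\ge2$, the Green potential of a measure $\mu$ for this operator is
\[
\G\mu(x)=d\int_{\HH^d}G(\dist(x,y))\,\dd\mu(y),\qquad
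G(\rho)=-\frac{\cosh\rho}{v_{d-1}}\int_\rho^\infty\frac{\dd t}{\sinh^{d-1}t\,\cosh^2t},
\]
where $v_{d-1}$ is the area of $\Sph^{d-1}$. Smooth data had been considered in \cite{So81,LS06}.

The main result of \cite{FV16}, their Theorem~1.1, concerns a measure $\mu$ invariant under a cocompact group $\Gamma$. It says that $\mu$ is the first area measure of a $\Gamma$-invariant (\emph{Fuchsian}) convex set if and only if $\G\mu$ is finite and has a subadditive $1$-homogeneous extension. For general F-convex sets this condition is only sufficient. The potential may diverge, and it may fail to be convex while another solution of $S_1(h)=\mu$ is convex, as \cite{FV16} shows for a weighted geodesic.

Later work has dealt with the area measure of order $d$ \cite{BF17,CT26}, and with the Dirichlet problem for $S_1(h)=0$ and its applications to flat spacetimes \cite{BaF20}. We know of no characterization of the first area measures of general F-convex sets.

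\subsection{Content of the paper}

Let $g$ be the metric of $\HH^d\subset\R^{d+1}$, and let $v_1,\dots,v_{d+1}$ denote the ambient coordinates of a tangent vector $v$.

\begin{theorem}\label{thm:main}
Let $d\geq1$. A Radon measure $\mu\geq0$ on $\HH^d$ is the first area measure of an F-convex set if and only if
\begin{equation}\label{eq:crit}
\int_{\HH^d}\ \max_{v\in T_x\HH^d,\ |v|=1}\ \sum_{a=1}^{d+1}v_a\,g(V_a(x),v)\ \dd\mu(x)\ \geq\ 0
\end{equation}
for all smooth, compactly supported, divergence-free vector fields $V_1,\dots,V_{d+1}$ on $\HH^d$.
\end{theorem}

Theorem~\ref{thm:group} gives the same statement for any discrete group acting freely and any of its affine deformations. For $d=1$ the condition is void. For $d=2$ it says that $\mu$ is the weight of a stationary one-dimensional varifold (Proposition~\ref{prop:varifold}). The proof applies the Hahn--Banach theorem to positive closed currents, a method which goes back to Sullivan \cite{Sul76} and Harvey--Lawson \cite{HL83}.

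Like Firey's condition, \eqref{eq:crit} is an infinite family of inequalities linear in $\mu$. Unlike it, \eqref{eq:crit} does not single out a solution, and Proposition~\ref{prop:unique} shows that no solution can be chosen continuously in $\mu$. A formula reappears when the behavior at infinity is prescribed. Let $\sigma$ be the uniform probability measure on $\Sph^{d-1}$, and set
\[
\zeta_K(\theta)=\sup_{p\in K}\la p,(\theta,1)\ra_-\in(-\infty,+\infty],\qquad
\Po\zeta(x)=\int_{\Sph^{d-1}}\frac{\zeta(\theta)}{|\la x,(\theta,1)\ra_-|^{d}}\,\dd\sigma(\theta).
\]
The function $\zeta_K$ is bounded from below and records the light-like support planes at infinity of $K$.

\begin{theorem}\label{thm:formula}
Let $d\geq2$.
\begin{enumerate}
\item If $K$ is an F-convex set with support function $h$ and first area measure $\mu$, then $h-\G\mu=\Po\zeta_K$ everywhere, the value $+\infty$ being allowed. In particular $\G\mu$ is finite if and only if $\zeta_K$ is integrable.
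\item Let $\mu\geq0$ be a Radon measure and $\zeta\in L^1(\Sph^{d-1})$. There is an F-convex set $K$ with first area measure $\mu$ and $\zeta_K=\zeta$ almost everywhere if and only if $\G\mu+\Po\zeta$ is finite and has a subadditive $1$-homogeneous extension. The set $K$ is then unique.
\end{enumerate}
\end{theorem}

The Fuchsian criterion of \cite{FV16} is the case where $\mu$ is invariant and $\zeta=0$.

\subsection{The Fuchsian case}

On the sphere there are simple sufficient conditions for a function $\varphi$ to be a mean radius of curvature \cite{Pog53,GM03,LWW19}. Fillastre and Veronelli explain why the arguments of \cite{Pog53,GM03} break down on $\HH^d$. They obtain existence for $\varphi$ close to a constant, and ask whether some condition on $\nabla^2\varphi^{-1}-\varphi^{-1}g$ is sufficient. The next result puts no bound on $\sup\varphi/\inf\varphi$, and it answers that question (Remark~\ref{rem:pog}).

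\begin{theorem}\label{thm:pog}
Let $d\geq2$.
\begin{enumerate}
\item Let $\varphi>0$ be a function on $\HH^d$ such that $\log\varphi$ is Lipschitz with constant at most $1/(\sqrt d\,(50+\log d))$. Then $\G\varphi$ is the support function of a $C^2_+$ F-convex set with mean radius of curvature $\varphi$. This set is invariant under every linear isometry preserving $\varphi$.
\item Let $c_d$ be the supremum of the numbers $c$ with the following property: for every compact manifold $\HH^d/\Gamma$, every positive function on it with $c$-Lipschitz logarithm is the mean radius of curvature of a $\Gamma$-invariant F-convex set. Then
\[
c_d\sim\frac{\sqrt{2\pi}}{\sqrt d\,\log d}\qquad(d\to\infty).
\]
\end{enumerate}
\end{theorem}

\subsection{Quasi-Fuchsian convex sets}

A \emph{$\tau$-F-convex set} is an F-convex set invariant under the affine deformation of $\Gamma$ by a cocycle $\tau$. Its first area measure is $\Gamma$-invariant. Conversely, if a $\Gamma$-invariant \emph{singular} measure is a first area measure, the solution is $\tau$-F-convex for some $\tau$ (Proposition~\ref{prop:unique}). This fails for smooth measures.

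\begin{theorem}\label{thm:break}
Let $M=\HH^d/\Gamma$ be a compact manifold. Suppose that $d=2$ and $M$ is orientable, or that $d\geq3$ and the injectivity radius of $M$ exceeds a constant $R_d$ depending only on $d$. Then there is a smooth $\Gamma$-invariant function $\varphi>0$ such that
\begin{enumerate}
\item $\varphi$ is the mean radius of curvature of a $C^2_+$ F-convex set whose principal radii lie between two positive constants;
\item whatever the cocycle $\tau$, no $\tau$-F-convex set has first area measure $\varphi\,\dd\HH^d$.
\end{enumerate}
\end{theorem}

By residual finiteness, every compact hyperbolic manifold of dimension $d\ge2$ has a finite cover satisfying the hypothesis. We do not know whether the assumption on the injectivity radius can be removed. The phenomenon is akin to McMullen's theorem \cite{McM89} that extremal quasiconformal maps lose their extremality on non-amenable covers.

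\subsection{The Christoffel--Minkowski problem}

We do not characterize the area measures of intermediate order, but we obtain a sufficient condition. Let $s_k$ be the $k$th elementary symmetric function of the principal radii, divided by $\binom dk$.

\begin{theorem}\label{thm:k}
For each $d\geq2$ there is $c>0$ such that, if $1\leq k\leq d$ and $\log\varphi$ is $c$-Lipschitz on $\HH^d$, then there is a $C^2_+$ F-convex set with $s_k=\varphi$. It can be chosen invariant under every linear isometry preserving $\varphi$.
\end{theorem}

\section{Background on convex sets}

\subsection{Notations}

The Minkowski form is $\la x,y\ra_-=x_1y_1+\dots+x_dy_d-x_{d+1}y_{d+1}$, and $\F$ is the open future cone. We write $\rho$ for the distance to a chosen point of $\HH^d$, and $B_r$ for the ball of radius $r$ around it. Symmetric $2$-tensors are identified with endomorphisms, and $\la A,B\ra=\tr(AB)$. For a function or distribution $h$ on $\HH^d$ we put
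\[
Dh=\nabla^2h-hg,\qquad\text{so that}\qquad\tr Dh=d\cdot S_1(h).
\]
The \emph{$1$-extension} $H$ of $h$ is its extension to $\F$, homogeneous of degree one.

\subsection{Support functions}

We use the following facts from \cite[Sections 2 and 3]{FV16}.
\begin{itemize}
\item The map $K\mapsto H=\sup_{p\in K}\la p,\cdot\ra_-$ is a bijection from F-convex sets onto sublinear functions on $\F$. The support function is $h=H|_{\HH^d}$, and the first area measure is \eqref{eq:S1}.
\item One has $\zeta_K(\theta)=\lim_{t\uparrow1}H(t\theta,1)$.
\item If $h$ is $C^2$ and $Dh>0$, then $h$ is the support function of a $C^2_+$ F-convex set, whose principal radii are the eigenvalues of $Dh$.
\item Along $\HH^d$, the Hessian of $H$ vanishes in the radial direction and equals $Dh$ on the tangent space. The normal representation $\chi=\nabla h-h\,x$, a map $\HH^d\to\R^{d+1}$, satisfies $\dd\chi(w)=Dh(w)$ for every tangent vector $w$.
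\end{itemize}
A distribution with non-negative Hessian on a convex open set is a convex function. Therefore \emph{a distribution $h$ is a support function if and only if $Dh\geq0$}, and $Dh$ is then a tensor-valued measure. Moreover $Dh=0$ exactly when $H$ is linear.

Let $\Gamma$ be a discrete group of isometries acting freely on $\HH^d$, possibly trivial, and let $M=\HH^d/\Gamma$. A \emph{cocycle} is a map $\tau:\Gamma\to\R^{d+1}$ with $\tau_{\gamma\gamma'}=\tau_\gamma+\gamma\tau_{\gamma'}$. An F-convex set is invariant under the maps $p\mapsto\gamma p+\tau_\gamma$ if and only if its support function is \emph{$\tau$-equivariant}:
\[
h(\gamma x)=h(x)+\la\tau_\gamma,\gamma x\ra_- .
\]
For such a function, $Dh$ descends to $M$. Smooth $\tau$-equivariant functions exist: if $\sum_\gamma\vartheta(\gamma^{-1}x)=1$ is a smooth partition of unity, take $h_\tau(x)=\sum_\gamma\vartheta(\gamma^{-1}x)\la\tau_\gamma,x\ra_-$.

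\subsection{Cycles}

Given vector fields $V_1,\dots,V_{d+1}$ on $\HH^d$ and $p\in\R^{d+1}$, write $V_xp=\sum_ap_aV_a(x)$. We call $V$ a \emph{$\Gamma$-cycle} if the $V_a$ are smooth and divergence-free, if $V_{\gamma x}(\gamma p)=\gamma V_xp$ for all $\gamma\in\Gamma$, and if the support of $V$ is compact modulo $\Gamma$. The formula
\[
T_V(v,v)=g(V_xv,v)
\]
then defines a compactly supported symmetric tensor on $M$. Its largest eigenvalue $\lambda_{\max}(T_V)$ is the integrand in \eqref{eq:crit}.

A symmetric tensor $B$ can be viewed as an $\R^{d+1}$-valued one-form $w\mapsto Bw$, with coordinates $B^a$. Diagonalizing $B$ gives
\begin{equation}\label{eq:pair}
\la B,T_V\ra=\sum_aB^a(V_a).
\end{equation}

\begin{lemma}\label{lem:cycles}
Let $B$ be a symmetric tensor on $M$ with distribution coefficients. Then $B=Df$ for a distribution $f$ on $M$ if and only if $\int_M\la B,T_V\ra=0$ for every $\Gamma$-cycle $V$.
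\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(M)$, and let $\chi$ be the normal representation of its lift. By \eqref{eq:pair},
\[
\la Df,T_V\ra=\sum_a\dd\chi_a(V_a)=\dive\Big(\sum_a\chi_aV_a\Big).
\]
The vector field $\sum_a\chi_aV_a$ descends to $M$ and has compact support there, so the integral vanishes. By density the same holds for every distribution $f$.

Conversely, view $B$ as a one-form with values in the flat bundle $\mathcal E=(\HH^d\times\R^{d+1})/\Gamma$. Contraction with the volume form identifies $\Gamma$-cycles with closed, compactly supported $(d-1)$-forms with values in $\mathcal E^*$, twisted by the orientation bundle. By de Rham's theorem for currents and Poincar\'e duality with flat coefficients, a current vanishing on all such forms is exact. So \eqref{eq:pair} gives $B=\dd\chi$ for an $\R^{d+1}$-valued distribution with $\chi(\gamma x)=\gamma\chi(x)$.

The distribution $f=\la\chi,x\ra_-$ is $\Gamma$-invariant. Since $\dd\chi$ takes tangent values, $\dd f(w)=\la\chi,w\ra_-$. Hence $\chi=\nabla f-f\,x$ and $B=Df$.
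\end{proof}

The one-form associated with a symmetric tensor $B$ is closed exactly when $B$ satisfies the Codazzi equation. The end of the proof thus recovers the classical fact that the Codazzi tensors on $\HH^d$ are the tensors $Dh$; compare \cite{OS83}.

\section{The Christoffel problem}

\subsection{General solution}

By Lemma~\ref{lem:cycles}, the number $I(V,\tau)=\int_M\la Dh_\tau,T_V\ra$ does not depend on the $\tau$-equivariant function $h_\tau$. In particular $I(V,0)=0$. Theorem~\ref{thm:main} is the case $\Gamma=\{1\}$ of the next result.

\begin{theorem}\label{thm:group}
Let $\mu\geq0$ be a Radon measure on $M=\HH^d/\Gamma$, and let $\tau$ be a cocycle. The lift of $\mu$ is the first area measure of a $\tau$-F-convex set if and only if
\begin{equation}\label{eq:critgroup}
d\int_M\lambda_{\max}(T_V)\,\dd\mu\ \geq\ I(V,\tau)\qquad\text{for every $\Gamma$-cycle $V$.}
\end{equation}
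\end{theorem}

\begin{proof}
Let $h$ be the support function of a solution. Since $h-h_\tau$ is invariant, Lemma~\ref{lem:cycles} gives $I(V,\tau)=\int_M\la Dh,T_V\ra$. As $Dh\geq0$, $\tr Dh=d\cdot\mu$ and $T_V\leq\lambda_{\max}(T_V)g$, we obtain \eqref{eq:critgroup}.

Now assume \eqref{eq:critgroup}. On the space of continuous, compactly supported symmetric tensors on $M$, the functional
\[
p(T)=d\int_M\lambda_{\max}(T)\,\dd\mu
\]
is finite and sublinear. On the subspace formed by the tensors $T_V$, it dominates the linear form $T_V\mapsto\int_M\la Dh_\tau,T_V\ra$. By the Hahn--Banach theorem, this form extends to a linear form $A\leq p$ on the whole space. It has three properties.
\begin{itemize}
\item One has $|A(T)|\leq d\cdot\mu(\operatorname{supp}T)\sup|T|$, so $A$ is a tensor-valued Radon measure.
\item If $T\geq0$, then $-A(T)\leq p(-T)\leq0$. So $A\geq0$.
\item For $f\in C_c^0(M)$ one has $\pm A(fg)\leq p(\pm fg)=\pm d\int f\,\dd\mu$. So $\tr A=d\cdot\mu$.
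\end{itemize}
The tensor $A-Dh_\tau$ annihilates every $T_V$. By Lemma~\ref{lem:cycles}, $A=D(h_\tau+f)$ for an invariant distribution $f$. Then $h=h_\tau+f$ is $\tau$-equivariant and satisfies $Dh\geq0$ and $S_1(h)=\mu$.
\end{proof}

\begin{example}[\textbf{Monotonicity}]\label{ex:mono}
Let $d\geq2$ and let $X$ be a smooth compactly supported vector field on $\HH^d$. For $p\in\R^{d+1}$, the tangent field $Y=p+\la p,x\ra_-x$ satisfies $\nabla Y=\la p,x\ra_-\mathrm{Id}$. The field
\[
Vp=(\dive X)Y-(\dive Y)X+[X,Y]
\]
is divergence-free. So $V$ is a cycle, and $T_V=(\dive X)g-(\nabla X)^{\rm sym}$.

Take $X=-w(\rho)\sinh\rho\,\partial_\rho$, with $w$ non-increasing and constant near $0$. Then
\[
\lambda_{\max}(T_V)=-w'\sinh\rho-(d-1)w\cosh\rho .
\]
With $m(r)=\int_{B_r}\cosh\rho\,\dd\mu$, condition \eqref{eq:crit} gives $\tanh r\,\dd m\geq(d-1)m\,\dd r$. Hence, for every first area measure and every center, $m(r)/\sinh^{d-1}r$ is non-decreasing.
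\end{example}

A one-dimensional varifold is a Radon measure on the bundle of tangent lines, and its \emph{weight} is its projection to the base. It is \emph{stationary} if the function $\R v\mapsto g(\nabla_vX,v)$, $|v|=1$, has zero integral for every smooth compactly supported field $X$.

\begin{proposition}\label{prop:varifold}
The first area measures on $\HH^2$ are exactly the weights of stationary one-dimensional varifolds.
\end{proposition}

\begin{proof}
Integrating $v\otimes v$ over the fibers of a varifold gives a tensor-valued measure $P\geq0$, whose trace is the weight. Every $P\geq0$ arises in this way, by diagonalization. Stationarity means $\dive P=0$.

In dimension two, $P\mapsto(\tr P)g-P$ is an involution which preserves the trace and non-negativity, and which exchanges divergence-free tensors and Codazzi tensors. Thus $\mu$ is the weight of a stationary varifold if and only if $2\mu$ is the trace of some $Dh\geq0$.
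\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Extend $\zeta_K$ to the future light cone by homogeneity of degree one. The integral of a function homogeneous of degree $1-d$ over a section of this cone does not depend on the section. Hence $\Po\zeta_K(x)$ is the mean of $\zeta_K$ over the sphere of light-like vectors $\ell$ with $\la\ell,x\ra_-=-1$. The first assertion is therefore Lorentz invariant, and it suffices to prove it at $o=(0,1)$.

Let $u(r)=\int H(\theta\tanh r,1)\,\dd\sigma(\theta)$. This is the mean of $h$ on $\partial B_r$ divided by $\cosh r$. Let $m(r)=\int_{B_r}\cosh\rho\,\dd\mu$. If $h$ is smooth, Green's formula for $h$ and $\cosh\rho$ reads
\[
v_{d-1}\sinh^{d-1}r\,\cosh^2r\;u'(r)=d\cdot m(r).
\]
So for $0<r_0<R$,
\begin{equation}\label{eq:jensen}
u(R)-u(r_0)=\frac d{v_{d-1}}\int_{r_0}^R\frac{m(r)\,\dd r}{\sinh^{d-1}r\,\cosh^2r}.
\end{equation}
In general, average $h$ over isometries close to the identity, with smooth weights. This gives smooth support functions converging locally uniformly to $h$, whose first area measures converge weakly to $\mu$. Thus \eqref{eq:jensen} holds for every support function.

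Let $r_0\to0$ and $R\to\infty$. By Tonelli's theorem the right-hand side tends to $-\G\mu(o)$. Also $u(r_0)\to h(o)$. After subtracting from $H$ a supporting linear form at $o$, which changes $u$ by a constant, $H(t\theta,1)$ is non-negative and non-decreasing in $t$. Monotone convergence then gives $u(R)\to\int\zeta_K\,\dd\sigma$. This proves the first assertion, and with it necessity and uniqueness in the second.

Suppose now that $h=\G\mu+\Po\zeta$ is finite and has a subadditive extension. It is the support function of a set $K$. In particular it is continuous, so $\G\mu$ is locally bounded, and Fubini's theorem gives $S_1(\G\mu)=\mu$. For $\ell$ light-like,
\[
\Delta|\la x,\ell\ra_-|^s=s(s+d-1)|\la x,\ell\ra_-|^s,
\]
so $S_1(\Po\zeta)=0$. Hence $K$ has first area measure $\mu$, and the first assertion shows that $\zeta_K$ is integrable with $\Po\zeta_K=\Po\zeta$.

It remains to see that $\Po$ is injective on $L^1$. The restriction of $\Po\zeta/\cosh r$ to $\partial B_r$ is the spherical convolution of $\zeta$ with the kernel $(\cosh r-\sinh r\cos\alpha)^{-d}/\cosh r$, where $\alpha$ is the angle. This kernel has mass one, since $\Po1=\cosh\rho$, and it tends to $0$ uniformly away from $\alpha=0$. So the convolution tends to $\zeta$ in $L^1$ as $r\to\infty$. \qed

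\subsection{Convexity of solutions}

Let $\varphi$ be locally Lipschitz with $|\varphi|=O(e^{\rho/2})$. Since $G(\rho)=O(e^{-d\rho})$ at infinity, $h=\G\varphi$ is well defined. It is $C^2$ and satisfies $S_1(h)=\varphi$.

Fix a point $x$ and a unit vector $v\in T_x\HH^d$. Let $\E$ be the mean over unit vectors $\theta\in T_x\HH^d$, and put $\theta_1=g(\theta,v)$. Then
\begin{equation}\label{eq:hess}
Dh(v,v)=\varphi(x)+d\int_0^\infty\frac{J(\rho)}{\sinh\rho}\,\dd\rho,
\qquad J(\rho)=\E\big[(1-d\theta_1^2)\,\varphi(\exp_x\rho\theta)\big].
\end{equation}
The integral term is the one computed in \cite{LS06,FV16}. To check \eqref{eq:hess}, note first that it holds for constants, because $\G1=-1$ and $\E\theta_1^2=1/d$. So we may assume $\varphi(x)=0$. Away from the pole,
\[
D(G\circ\rho)=\frac{g-d\cdot\dd\rho\otimes\dd\rho}{v_{d-1}\sinh^d\rho}.
\]
The twice differentiated integral is then absolutely convergent, and differentiation under the integral is justified as for the Newtonian potential \cite[Lemma~4.2]{GT}. This gives \eqref{eq:hess}.

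On the unit sphere $\Delta\theta_1^2=2(1-d\theta_1^2)$. So for every Lipschitz function $F$ on the sphere,
\begin{equation}\label{eq:ibp}
\E[(1-d\theta_1^2)F]=-\E[\theta_1\,\nabla\theta_1\cdot\nabla F].
\end{equation}
We also use $\E(1-d\theta_1^2)^2\leq2$, and the fact that $a_d:=\E|\theta_1|$ satisfies $a_d\leq d^{-1/2}$ and $a_d\sim\sqrt{2/(\pi d)}$.

\begin{proof}[Proof of Theorem~\ref{thm:pog}]
\emph{Lower bound.} Let $\log\varphi$ be $c$-Lipschitz with $c\leq1/4$, and normalize $\varphi(x)=1$. On the ball $B_\rho$ centered at $x$, the function $\varphi$ is $ce^{c\rho}$-Lipschitz. Put $\rho_0=\frac12\log d$. By \eqref{eq:ibp}, $|J(\rho)|\leq ca_de^{c\rho}\sinh\rho$, and so
\[
\int_0^{\rho_0}\frac{|J|}{\sinh\rho}\,\dd\rho\leq\tfrac12\,c\,d^{c/2}a_d\log d .
\]

For $\rho\geq\rho_0$, let $\theta'$ be the point of the equator $\{\theta_1=0\}$ nearest to $\theta$. The variables $\theta'$ and $\theta_1$ are independent, so $\E[(1-d\theta_1^2)\varphi(\exp_x\rho\theta')]=0$. The distance $l$ between $\exp_x\rho\theta$ and $\exp_x\rho\theta'$ satisfies
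\[
\sinh(l/2)=\tfrac12|\theta-\theta'|\sinh\rho\leq\tfrac12e^\rho|\theta_1|.
\]
As $\operatorname{arsinh}t\leq\sqrt{2t}$, we get $l\leq2(e^\rho|\theta_1|)^{1/2}$. The Cauchy--Schwarz inequality now yields
\[
|J(\rho)|\leq2\sqrt2\,c\,d^{-1/4}e^{(c+1/2)\rho}.
\]
Since $\sinh\rho\geq e^\rho/4$ for $\rho\geq\rho_0$, the integral of $|J|/\sinh\rho$ over $[\rho_0,\infty)$ is at most $46\,c\,d^{c/2}d^{-1/2}$. Altogether
\begin{equation}\label{eq:lower}
\frac{Dh(v,v)}{\varphi(x)}\geq1-c\,d^{c/2}\Big(\tfrac12\,d\,a_d\log d+46\sqrt d\Big).
\end{equation}

For $c=1/(\sqrt d(50+\log d))$ one has $d^{c/2}\leq e^{1/100}$, and the right-hand side of \eqref{eq:lower} is positive. Since $\G$ commutes with isometries, the first assertion follows. The right-hand side is also positive for $c=(1-\varepsilon)\sqrt{2\pi}/(\sqrt d\log d)$ and $d$ large. This is the asymptotic lower bound for $c_d$.

\emph{Upper bound.} Let $c=(1+\varepsilon)\sqrt{2\pi}/(\sqrt d\log d)$. Let $s$ be the signed distance to the hyperplane through $x$ orthogonal to $v$, so that $\sinh s=\theta_1\sinh\rho$. For $\varphi=1+c|s|$, formula \eqref{eq:ibp} gives
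\[
-\frac{J(\rho)}{\sinh\rho}=c\,\E\left[\frac{|\theta_1|(1-\theta_1^2)}{\sqrt{1+\theta_1^2\sinh^2\rho}}\right]\geq0 .
\]
Choose $\kappa<1$ with $\kappa(1+\varepsilon)>1$. For $\rho\leq\frac\kappa2\log d$, the mean above is at least $a_d-2d^\kappa\,\E|\theta_1|^3=(1-o(1))a_d$. So the right-hand side of \eqref{eq:hess} is at most $1-\kappa(1+\varepsilon)+o(1)$, which is negative for large $d$. Fix such a $d$.

Compact hyperbolic manifolds exist in every dimension \cite{Bor63}, and their fundamental groups are residually finite. So for each $R$ there is a compact manifold $\HH^d/\Gamma$ of injectivity radius larger than $R$. Let $\varphi_R$ be the $\Gamma$-invariant function equal to $1+c\min(|s|,R-\rho)$ on $B_R$ and to $1$ outside $\Gamma B_R$.

This function is $c$-Lipschitz and at least $1$, so its logarithm is $c$-Lipschitz. It agrees with $\varphi$ on $B_{R/2}$, and both functions lie between $1$ and $1+c\rho$. By \eqref{eq:hess}, $D(\G\varphi_R)(v,v)<0$ for $R$ large. A Fuchsian solution would have a bounded support function, hence $\zeta_K=0$, and its support function would be $\G\varphi_R$ by Theorem~\ref{thm:formula}. So there is none, and $c_d\leq c$.
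\end{proof}

\begin{remark}[\textbf{The conditions of Pogorelov and Guan--Ma}]\label{rem:pog}
Let $u>0$ satisfy $\nabla^2u\leq c^2ug$ on $\HH^d$. Along a geodesic, $w=u'/u$ satisfies $w'\leq c^2-w^2$, so it would blow up in finite time if it were somewhere less than $-c$. Reversing the geodesic, we see that $\log u$ is $c$-Lipschitz. With $c=1/(\sqrt d(50+\log d))$, each of the conditions
\[
\nabla^2\varphi\leq c^2\varphi g,\qquad\qquad\nabla^2\varphi^{-1}-\varphi^{-1}g\leq-(1-c^2)\varphi^{-1}g
\]
is therefore sufficient. The second one answers the question of \cite{FV16}.

The literal analogue $D(\varphi^{-1})\geq0$ of the condition of \cite{GM03} is not sufficient. It holds for $\varphi=\cosh^{-2}\rho$, but then $m(r)/\sinh^{d-1}r\to0$, which Example~\ref{ex:mono} excludes.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:k}}

Put $\psi=\varphi^{1/k}$, whose logarithm is $c$-Lipschitz, and assume $c\leq1/4$. For functions and tensors consider the Banach norm
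\[
\|u\|=\sup_x\psi(x)^{-1}\|u\|_{C^{1/2}(B_1(x))}.
\]
Below, $C$ depends only on $d$. Let $\T u=D\G u-ug$, which is a traceless tensor.

Since $|u|\leq\|u\|\psi(x)e^{c\rho}$ at distance $\rho$ from $x$, we have $|\G u|\leq C\|u\|\psi(x)$ on $B_2(x)$. The Schauder estimates give $\|\T u\|\leq C\|u\|$. The operator $\T$ vanishes on constants. Moreover $|\psi-\psi(x)|\leq c\rho e^{c\rho}\psi(x)$, and $\psi$ is $2c\psi(x)$-Lipschitz on $B_2(x)$. The same estimate applied to $\psi-\psi(x)$ gives $\|\T\psi\|\leq Cc$.

For traceless $B$, put $N(t,B)=s_k(tg+B)^{1/k}-t$. This function is smooth near $(1,0)$ and homogeneous of degree one, and it vanishes to second order along $\{B=0\}$. If $\|u-\psi\|\leq c$, then $(u,\T u)/\psi(x)$ is within $Cc$ of $(1,0)$ in $C^{1/2}(B_1(x))$, for every $x$. So on the ball $\|u-\psi\|\leq c$, the map $u\mapsto N(u,\T u)$ is bounded by $Cc^2$ and is $Cc$-Lipschitz.

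For small $c$, the map $u\mapsto\psi-N(u,\T u)$ is thus a contraction of this ball. Its fixed point $u$ has all the symmetries of $\varphi$. The function $h=\G u$ satisfies $Dh=ug+\T u>0$ and $s_k(Dh)=\psi^k=\varphi$. \qed

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Let $d\geq2$.
\begin{enumerate}
\item Suppose that the absolutely continuous part of $\mu$ vanishes on a set of positive volume. Then at most one F-convex set, up to translation, has first area measure $\mu$. If $\mu$ is also $\Gamma$-invariant, this set is $\tau$-F-convex for some cocycle $\tau$.
\item One cannot assign to each first area measure $\mu$ a support function $h_\mu$ with $S_1(h_\mu)=\mu$ so that $\mu\mapsto Dh_\mu$ is weakly continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h$ and $h'$ are two solutions, then $S_1(h-h')=0$, so $b=Dh-Dh'$ is real analytic. As measures, $-d\cdot\mu\,g\leq b\leq d\cdot\mu\,g$. Hence $b$ vanishes on a set of positive volume, and so everywhere. If $\mu$ is invariant, each $h-h\circ\gamma^{-1}$ is therefore a linear form $\la\tau_\gamma,\cdot\ra_-$, and $\tau$ is a cocycle.

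Every support function is a locally uniform limit of maxima of finitely many linear forms, and these have singular first area measures. By the first part, a continuous choice would satisfy $Dh_{S_1(h)}=Dh$ for these functions, hence for all support functions. So $S_1(h)$ would determine $Dh$. But Lemma~\ref{lem:interp} below gives a non-zero bounded traceless Codazzi tensor $b$. For small $\varepsilon$, the non-negative Codazzi tensors $g$ and $g+\varepsilon b$ are different and have the same trace.
\end{proof}

\section{Quasi-Fuchsian solutions}

Two solutions of the Christoffel problem differ by a function $h$ with $S_1(h)=0$, a hedgehog of zero curvature in the language of \cite{FV16}. Equivalently, their tensors differ by a traceless Codazzi tensor. We will find finitely many points of $M$ at which the invariant traceless Codazzi tensors satisfy a linear relation, whereas the bounded ones on $\HH^d$ can be prescribed freely at all the lifts.

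\subsection{Bounded hedgehogs of zero curvature}

The following is modelled on interpolation in Bergman spaces \cite{Roc82}. We use the half-space $\{(x,y):x\in\R^{d-1},\,y>0\}$ with the metric $y^{-2}(\dd x^2+\dd y^2)$. Tensors are written in the orthonormal frame $(y\partial_{x_1},\dots,y\partial_y)$. For points $w=(x_w,y_w)$ and $z=(x_z,y_z)$ put
\[
\Phi(w,z)=\frac{y_w}{y_z}\Big(1+\frac{|x_w-x_z|}{y_z}+\frac{y_w}{y_z}\Big)^{-d-1}.
\]
This kernel is invariant under dilations and horizontal translations. The function $\log\Phi(w,\cdot)$ is Lipschitz, uniformly in $w$, and
\[
\int\Phi(w,z)\,\dd\HH^d(z)=C\int_0^\infty(1+t)^{-2}\,\dd t<\infty .
\]
Comparing sums with integrals over disjoint balls gives, for every $r$-separated set $Z$,
\begin{equation}\label{eq:sums}
\sup_{w\in\HH^d}\sum_{z\in Z}\Phi(w,z)\leq C(r),\qquad
\sup_{w\in Z}\sum_{z\in Z\setminus\{w\}}\Phi(w,z)\leq\epsilon(r),
\end{equation}
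where $\epsilon(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{lem:interp}
For $d\geq2$ there is $r_d$ with the following property. If $Z\subset\HH^d$ is $r_d$-separated and $(Q_z)_{z\in Z}$ is a bounded family of traceless symmetric tensors, there is a bounded traceless Codazzi tensor $b$ with $b(z)=Q_z$ for all $z\in Z$.
\end{lemma}

\begin{proof}
If $h=u/y$, a direct computation gives $Dh=y\,\partial^2u-u_y\,\mathrm{Id}$ in our frame, where $\partial^2u$ is the Euclidean Hessian. Let $\beta(t)=t^\nu K_\nu(t)$, where $\nu=(d+1)/2$ and $K_\nu$ is the modified Bessel function. Then
\[
\beta''-\frac dt\beta'=\beta,\qquad\frac{\beta'}t=-t^{\nu-1}K_{\nu-1}(t).
\]
So for every complex-valued $a\in C_c^\infty(\R^{d-1}\setminus\{0\})$, the function
\[
u(x,y)=\operatorname{Re}\int a(\xi)\,\beta(|\xi|y)\,e^{i\xi\cdot x}\,\dd\xi
\]
defines a traceless Codazzi tensor $b_a=D(u/y)$. The functions $\beta,\beta',\beta'',\beta'/t$, and their images under all powers of $t\partial_t$, are $O(e^{-t/2})$ on $(0,\infty)$. Integration by parts in $\xi$ therefore gives
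\[
|b_a(x,y)|\leq C_a\,y\,(1+|x|+y)^{-d-1}.
\]

\emph{Fact: every traceless symmetric matrix is of the form $b_a(0,1)$.}

Let $Q$ be traceless symmetric and orthogonal to all the $b_a(0,1)$. Write $Q'$ for its horizontal block, $q$ for its mixed part and $Q_{dd}$ for its last entry. Then, for every $\xi\neq0$,
\[
-\beta(|\xi|)\,Q'(\xi,\xi)+2i|\xi|\,\beta'(|\xi|)\,q\cdot\xi+Q_{dd}\,|\xi|^2\beta''(|\xi|)=0 .
\]
The imaginary part gives $q=0$. The ratio $\beta''/\beta$ is less than $1$ and tends to $1$ at infinity, so it is not constant. The real part then gives $Q_{dd}=0$ and $Q'=0$. The fact is proved.

Choose $a$ linearly in terms of the value at $(0,1)$, and move $(0,1)$ to $z$ by a dilation and a translation. We obtain traceless Codazzi tensors $b_{z,Q}$, linear in $Q$, with
\[
b_{z,Q}(z)=Q,\qquad|b_{z,Q}(w)|\leq C|Q|\,\Phi(w,z).
\]
By \eqref{eq:sums}, for every bounded family $(P_z)$ the series $b=\sum_zb_{z,P_z}$ converges locally uniformly to a bounded traceless Codazzi tensor. If $r_d$ is large, the operator $(P_z)\mapsto(b(z))$ on bounded families is at distance less than $1$ from the identity. It is therefore invertible.
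\end{proof}

\subsection{Invariant hedgehogs of zero curvature}

The next estimate is in the spirit of the limit multiplicity formulas of \cite{DW78}.

\begin{lemma}\label{lem:dim}
Let $d\geq3$, and let $M$ be compact with injectivity radius at least $R>1$. The space of traceless Codazzi tensors on $M$ has dimension at most $C\vol(M)/(R-1)$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $b=Dh$ be traceless on $\HH^d$, and use polar coordinates around a point $o$. The component of $h$ along the spherical harmonics of degree two is $f(\rho)\,b_o(\theta,\theta)$. Here $f$ is the solution of the radial equation with $f\sim\rho^2/2$ at $0$. For $F=f/\cosh\rho$, this equation is
\[
\big(\sinh^{d-1}\!\rho\,\cosh^2\!\rho\;F'\big)'=2d\,\sinh^{d-3}\!\rho\,\cosh^2\!\rho\;F .
\]
So $F$ is positive and increasing, and $f\geq F(1)\cosh\rho$ for $\rho\geq1$.

Restrict $b$ to the tangent spaces of $\partial B_\rho$. The traceless part of this restriction has norm $|(\nabla^2_{\Sph}h)^\circ|/\sinh^2\rho$, where $(\nabla^2_{\Sph}h)^\circ$ is the traceless Hessian of $h(\rho,\cdot)$ on the unit sphere. By Bochner's formula, the quadratic form $\int|(\nabla^2_{\Sph}Y)^\circ|^2$ is diagonal in spherical harmonics. On the eigenspace of eigenvalue $\lambda$ it equals
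\[
\frac{d-2}{d-1}\,\lambda(\lambda-d+1)\int Y^2 ,
\]
which is positive in degree two, where $\lambda=2d$. Hence, for some $c>0$ depending only on $d$,
\[
\int_{B_R}|b|^2\geq c\,|b_o|^2\int_1^R\cosh^2\!\rho\,\sinh^{d-5}\!\rho\,\dd\rho\geq c\,(R-1)\,|b_o|^2 .
\]
So on $M$, evaluation at any point has squared norm at most $1/(c(R-1))$ with respect to the $L^2$ norm. An $L^2$-orthonormal family $(b_j)$ therefore satisfies $\sum_j|b_j|^2\leq d^2/(c(R-1))$ pointwise. Integrating over $M$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:config}
Let $M$ be as in Theorem~\ref{thm:break}. There are distinct points $z_1,\dots,z_n\in M$ with $n\geq1$, numbers $t_i>0$, and orthogonal projections $\Pi_i$ of $T_{z_i}M$ with $1\leq\rank\Pi_i\leq d-1$, such that
\begin{enumerate}
\item[(i)] $\sum_it_i\la b_0(z_i),\Pi_i\ra=0$ for every traceless Codazzi tensor $b_0$ on $M$;
\item[(ii)] some bounded traceless Codazzi tensor $b$ on $\HH^d$ equals $\Pi_i-\frac{\rank\Pi_i}{d}\,g$ at every lift of $z_i$, for every $i$.
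\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $d\geq3$.} A maximal $r_d$-separated subset of $M$ has at least $\vol(M)/\vol(B_{r_d})$ points. If $R_d$ is large, its lift is $r_d$-separated, and its cardinality exceeds the dimension in Lemma~\ref{lem:dim}. Choose a unit vector $e_i$ at each of its points. There is then a non-trivial relation $\sum_i\alpha_i\,b_0(e_i,e_i)=0$, valid for all $b_0$.

Discard the points with $\alpha_i=0$ and put $t_i=|\alpha_i|$. Let $\Pi_i$ be the projection onto $\R e_i$ if $\alpha_i>0$, and onto $e_i^\perp$ if $\alpha_i<0$. Since $b_0$ is traceless, (i) holds. Lemma~\ref{lem:interp} gives (ii).

\emph{The case $d=2$.} Here the traceless Codazzi tensors are the real parts of holomorphic quadratic differentials. The canonical system has no base point, so there is a holomorphic one-form $\omega$ on $M$ with simple zeros $z_1,\dots,z_n$. Near $z_i$ choose a complex coordinate $s$ with $\omega=(s+O(s^2))\,\dd s$, and let $e_i$ be the real tangent vector at $z_i$ with $\dd s(e_i)=1$. Let $\Pi_i$ be the projection onto $\R e_i$, and let $t_i=|e_i|^2$. For a holomorphic quadratic differential $q$, the residue of $q/\omega$ at $z_i$ is $q(e_i,e_i)$. The residue theorem gives (i).

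Lift to the upper half-plane. The zeros of $\omega$ form a separated set $Z$. Put $t_z=t_i$ when $z$ lifts $z_i$, and consider
\[
\eta=\sum_{z\in Z}\frac{t_z}2\Big(\frac{z-\bar z}{w-\bar z}\Big)^2\frac{\dd w}{w-z}.
\]
Since $|w-z|=|w-\bar z|\tanh(\dist(w,z)/2)$, the term of index $z$ has hyperbolic norm at most $C\,\Phi(w,z)\coth(\dist(w,z)/2)$. By \eqref{eq:sums}, $\eta$ is meromorphic, with residue $t_z/2$ at $z$, and
\[
|\eta|(w)\leq C\coth(\dist(w,Z)/2).
\]
On the other hand $|\omega|(w)\leq C\tanh(\dist(w,Z)/2)$, by compactness of $M$. So $q=\omega\eta$ is holomorphic and bounded, and $q(e_i,e_i)=|e_i|^2/2$ at every lift of $z_i$. Then $b=\operatorname{Re}q$ satisfies (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:break}}

Take the data of Lemma~\ref{lem:config} and write $b=Dh_b$. The tensor $\nabla b$ is bounded. Indeed, near any point one may subtract a linear form so that $h_b$ vanishes to first order there. It is then bounded by $C\sup|b|$ on the unit ball, and interior estimates for $S_1(h_b)=0$ apply. Put
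\[
\varepsilon=\frac1{2(1+\sup|b|)},\qquad\delta=\frac\varepsilon{2d}\leq\frac18 .
\]

Let $r>0$ be small. Choose a smooth function $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[r,\infty)$, with $|t\vartheta'|+|t^2\vartheta''|\leq r$. A slowly varying function of $\log t$ will do. In normal coordinates $\xi$ around $z_i$, define
\[
f(\xi)=-\tfrac12\,\vartheta(|\xi|)\,\Pi_i(\xi,\xi),
\]
and extend $f$ by $0$ to the rest of $M$. Then $Df=-\Pi_i$ at $z_i$, and $Df=-\vartheta\,\Pi_i+O(r)$ on $B_r(z_i)$. Lift $f$ to $\HH^d$ and set
\[
h=-(1-\delta)+f+\varepsilon h_b,\qquad Dh=(1-\delta)g+Df+\varepsilon b .
\]

\emph{The set exists.} Outside the lifts of the balls $B_r(z_i)$ we have $Dh\geq(\frac12-\delta)g$. Inside them,
\[
Dh=(1-\delta)g-\vartheta\,\Pi_i+\varepsilon\Big(\Pi_i-\frac{\rank\Pi_i}d\,g\Big)+O(r).
\]
Apart from the error term, the eigenvalue on the range of $\Pi_i$ is at least $\varepsilon/d-\delta=\delta$, and the eigenvalue on its kernel is at least $1-\delta-\varepsilon\geq\delta$. So for small $r$ we have $Dh\geq\frac\delta2g$ everywhere, and $Dh$ is bounded. Thus $h$ is the support function of a $C^2_+$ F-convex set as in the first assertion. Its mean radius of curvature
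\[
\varphi=1-\delta+S_1(f)
\]
is smooth, positive and $\Gamma$-invariant, because $b$ is traceless.

\emph{No equivariant set exists.} Suppose that $h'$ is the support function of a $\tau$-F-convex set with $S_1(h')=\varphi$. By elliptic regularity $h'$ is smooth, and
\[
b_0=Dh'-(1-\delta)g-Df
\]
is a traceless Codazzi tensor on $M$. By (i),
\[
\sum_it_i\la Dh'(z_i),\Pi_i\ra=\sum_it_i\la(1-\delta)g-\Pi_i,\Pi_i\ra=-\delta\sum_it_i\rank\Pi_i<0 .
\]
This contradicts $Dh'\geq0$. \qed

\begin{thebibliography}{LWW19}
\footnotesize

\bibitem[BaF20]{BaF20} T.~Barbot, F.~Fillastre, Quasi-Fuchsian co-Minkowski manifolds, in \emph{In the Tradition of Thurston}, Springer, 2020; arXiv:1801.10429.

\bibitem[Ber69]{Ber69} C.~Berg, Corps convexes et potentiels sph\'eriques, \emph{Mat.-Fys. Medd. Danske Vid. Selsk.} 37 (1969), no.~6.

\bibitem[BF17]{BF17} F.~Bonsante, F.~Fillastre, The equivariant Minkowski problem in Minkowski space, \emph{Ann. Inst. Fourier} 67 (2017), 1035--1113.

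\bibitem[Bor63]{Bor63} A.~Borel, Compact Clifford--Klein forms of symmetric spaces, \emph{Topology} 2 (1963), 111--122.

\bibitem[CT26]{CT26} L.~Chen, Q.~Tu, $L_p$ Brunn--Minkowski theory for Fuchsian convex bodies, arXiv:2612.03924.

\bibitem[DW78]{DW78} D.~L. DeGeorge, N.~R. Wallach, Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$, \emph{Ann. of Math.} 107 (1978), 133--150.

\bibitem[Fir68]{Fir68} W.~J. Firey, Christoffel's problem for general convex bodies, \emph{Mathematika} 15 (1968), 7--21.

\bibitem[FV16]{FV16} F.~Fillastre, G.~Veronelli, Lorentzian area measures and the Christoffel problem, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 16 (2016), 383--467; arXiv:1302.6169.

\bibitem[GM03]{GM03} P.~Guan, X.-N.~Ma, The Christoffel--Minkowski problem I, \emph{Invent. Math.} 151 (2003), 553--577.

\bibitem[GT83]{GT} D.~Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

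\bibitem[HL83]{HL83} R.~Harvey, H.~B. Lawson, An intrinsic characterization of K\"ahler manifolds, \emph{Invent. Math.} 74 (1983), 169--198.

\bibitem[LS06]{LS06} L.~Lopes de Lima, J.~H. Soares de Lira, The Christoffel problem in Lorentzian geometry, \emph{J. Inst. Math. Jussieu} 5 (2006), 81--99.

\bibitem[LWW19]{LWW19} Q.-R.~Li, D.~Wan, X.-J.~Wang, The Christoffel problem by fundamental solution of the Laplace equation, arXiv:1911.10507.

\bibitem[McM89]{McM89} C.~McMullen, Amenability, Poincar\'e series and quasiconformal maps, \emph{Invent. Math.} 97 (1989), 95--127.

\bibitem[OS83]{OS83} V.~Oliker, U.~Simon, Codazzi tensors and equations of Monge--Amp\`ere type on compact manifolds of constant sectional curvature, \emph{J. Reine Angew. Math.} 342 (1983), 35--65.

\bibitem[Pog53]{Pog53} A.~V. Pogorelov, On existence of a convex surface with a given sum of the principal radii of curvature, \emph{Uspekhi Mat. Nauk} 8 (1953), 127--130.

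\bibitem[Roc82]{Roc82} R.~Rochberg, Interpolation by functions in Bergman spaces, \emph{Michigan Math. J.} 29 (1982), 229--236.

\bibitem[Sov81]{So81} P.~I. Sovertkov, The Christoffel problem in the pseudo-Euclidean space, \emph{Mat. Zametki} 30 (1981).

\bibitem[Sul76]{Sul76} D.~Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, \emph{Invent. Math.} 36 (1976), 225--255.

\end{thebibliography}

\end{document}
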